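\documentclass[aps,prd,12pt,nofootinbib]{revtex4}
\usepackage{mathrsfs}
\usepackage{amssymb,amsmath}
\newcommand{\w}{\omega}
\newcommand{\ep}{\epsilon}
\newcommand{\scri}{\mathscr{I}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title{Black Hole - Moving Mirror in (3+1)D:\\ Exact Bogolubov Coefficients with Scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Bogolubov coefficients for a massless scalar field are obtained exactly, with scattering and
for every angular momentum, in the (3+1)D spacetime of a null shell that collapses to a black hole.
They are an explicit linear transform of the coefficients for a (1+1)D moving mirror. It is shown that
the emitted spectrum contains a non-thermal part which falls off as $\w^{-5}$, and its coefficient
is found. Exact coefficients are also given for photons and for a charged shell.
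\end{abstract}

\maketitle

Accelerating mirrors~\cite{df} are the simplest models of black hole radiation~\cite{hawking}.
Anderson, Good, and Evans~\cite{age,gae} found a mirror whose Bogolubov coefficients equal those of a
(1+1)D black hole made by a null shell, and a charged version was given in~\cite{goodong}.
In (3+1)D the equality holds only if the effective potential is dropped from the mode
equation~\cite{mp,gae}. That approximation makes all angular momenta radiate equally, so the total
emission rate diverges. With the potential kept, the coefficients have been expanded for large ``in''
frequency~\cite{acfg} and written as integrals of mode functions along the shell~\cite{ascf}.
The spherically symmetric modes and their luminosity have been computed
numerically~\cite{saf,szaf}, and the flux just outside the shell is known
analytically~\cite{oz}. Amplitude methods give the coefficients in the geometric optics
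expansion~\cite{aos,lmms}. It is natural to ask whether the full (3+1)D coefficients can be
evaluated, how they are related to those of the mirror, and what the mirror misses.

Here we answer these questions for a massless minimally coupled scalar field and a shell of mass $M$.
The coefficients between ``out'' frequency $\w$ and ``in'' frequency $\w'$ are given in
Eqs.~\eqref{main}. They are built from the mirror coefficients and the static Schwarzschild radial
function evaluated at $r=\pm2M\w'/\w$. We then use them to derive Eq.~\eqref{tail}, a power law tail in the
spectrum which is absent for the mirror even if graybody factors are attached to it.
The calculation uses the known fact that a Laplace transform takes one confluent Heun equation to another,
which Leaver~\cite{leaver} and Whiting~\cite{whiting} applied to black hole perturbations.
What makes this useful here is that the scalar product on a null shell carries out such a transform.

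We set $\hbar=c=G=1$ and place the shell at $v=0$. The metric is
\be
ds^2=-[1-\mu(r)\Theta(v)]\,dv^2+2\,dv\,dr+r^2d\Omega^2\;,\qquad \mu=\frac{2M}{r}\;.
\ee
Outside the shell $r_*=r+2M\log[(r-2M)/2M]$ and $u=v-2r_*$. We abbreviate
\be
L=\ell(\ell+1)\;,\qquad \kappa=\frac{1}{4M}\;,\qquad \ep=4M\w\;.
\ee
A mode of frequency $\w$ has the form $Y_{\ell m}\psi(v,r)/(r\sqrt{4\pi\w})$. We use real spherical
harmonics, so that the Bogolubov coefficients are diagonal in $\ell$ and $m$. For $v>0$ the mode equation is
\be
2\partial_v\partial_r\psi+\partial_r[(1-\mu)\partial_r\psi]-\Big(\frac{L}{r^2}-\frac{\mu'}{r}\Big)\psi=0\;.
\label{wave}
\ee
For $v<0$ one sets $\mu=0$, and $\psi$ is continuous across the shell.

Let $\psi_k$ be the regular solution which equals $e^{-ikv}$ on $\scri^-$. It is an ``in'' mode for
$k=\w'$ and the conjugate of one for $k=-\w'$. Since the interior is flat, its conjugate on the shell is
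\be
h(r)=2i^{\ell+1}kr\,e^{-ikr}j_\ell(kr)=(-1)^\ell\,2ikr\int_0^1dt\,P_\ell(2t-1)\,e^{-2ikrt}\;,
\label{h}
\ee
which satisfies $h''+2ikh'-Lh/r^2=0$.
The ``out'' mode equals $e^{-i\w u}$ on $\scri^+$ and vanishes on and inside the future horizon.
Outside the shell it is $\psi^{\rm out}=e^{-i\w v}g(r)$, with
\be
[(1-\mu)g']'-2i\w g'-\Big(\frac{L}{r^2}-\frac{\mu'}{r}\Big)g=0\;,\qquad
g\to\begin{cases}e^{2i\w r_*}+R^*\;,& r\to\infty\;,\\ T^*e^{2i\w r_*}\;,& r\to2M\;.\end{cases}
\label{g}
\ee
Here $R=R_\ell(\w)$ and $T=T_\ell(\w)$ are the usual reflection and transmission amplitudes for a wave sent
toward a Schwarzschild black hole, and $|R|^2+|T|^2=1$. The combination $(1-\mu)g'-2i\w g$ tends to zero at the
horizon and to $-2i\w R^*$ at infinity. Multiplying~\eqref{g} by a function $\chi$ and integrating by parts therefore gives
\be
\int_{2M}^\infty dr\,g\Big\{[(1-\mu)\chi']'+2i\w \chi'-\Big(\frac{L}{r^2}-\frac{\mu'}{r}\Big)\chi\Big\}
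=2i\w R^*\chi(\infty)\;,
\label{green}
\ee
provided that $\chi$ is smooth for $r\ge2M$, has a limit at infinity, and has $\chi'\to0$ there.

To find the Bogolubov coefficients we write $\psi^{\rm out}=\int_{-\infty}^\infty dk\,F(k)\psi_k/2\pi$.
In the conventions of~\cite{age},
\be
\alpha_{\w\w'}=\frac{1}{2\pi}\sqrt{\frac{\w'}{\w}}\,F(\w')\;,\qquad
\beta_{\w\w'}=\frac{1}{2\pi}\sqrt{\frac{\w'}{\w}}\,F(-\w')\;.
\ee
As in~\cite{gae}, the scalar product of $\psi^{\rm out}$ with $\psi_k$ is evaluated on the shell together with
the part of $\scri^-$ with $v>0$. On the latter $\psi^{\rm out}=R^*e^{-i\w v}$, so
\be
2kF=i\int_{2M}^\infty dr\,(gh'-hg')+\frac{i(k+\w)R^*}{k-\w+i0}
=2i\int_{2M}^\infty dr\,gh'+\frac{2i\w R^*}{k-\w+i0}\;.
\label{product}
\ee
These are distributions in $\w>0$ and $k\ne0$. Oscillating endpoint terms vanish on smearing, and only the
constant part $R^*$ of $gh$ at infinity contributes to the integration by parts. The last integral is the boundary
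value of a function analytic for ${\rm Im}\,k<0$. In that half plane it converges absolutely, because $h\to1$ and $h'=O(r^{-2})$.
We can thus put $\chi=h$ in~\eqref{green}, with the result
\be
2i(k-\w)\int_{2M}^\infty dr\,gh'+2i\w R^*=-\int_{2M}^\infty dr\,g\Big[(\mu h')'-\frac{\mu'h}{r}\Big]\;.
\ee
Since $(x+i0)^{-1}=(x-i0)^{-1}-2\pi i\delta(x)$, the two terms in~\eqref{product} combine to give
\be
F=2\pi R^*\delta(k-\w)-\frac{1}{2k(k-\w)}\int_{2M}^\infty dr\,g\Big[(\mu h')'-\frac{\mu'h}{r}\Big]\;.
\label{F1}
\ee
The second term is always taken at $k-i0$. When $h$ is replaced by $re^{-pr}$ the bracket becomes
$2M(p^2r-p)e^{-pr}/r$. We insert~\eqref{h} and exchange the integrals, which converge absolutely for ${\rm Im}\,k<0$. Then
\be
F=2\pi R^*\delta(k-\w)+\frac{i(-1)^\ell}{k-\w}\int_0^1dt\,P_\ell(2t-1)\Big[2Mp\,(p\Phi)'\Big]_{p=2ikt}\;,
\label{F2}
\ee
where
\be
\Phi(p)=\int_{2M}^\infty\frac{dr}{r}\,e^{-pr}g(r)\;,\qquad {\rm Re}\,p>0\;.
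\ee

The transform $\Phi$ can be found exactly. Putting $\chi=re^{-pr}$ in~\eqref{green} gives
\be
[p(p-2i\w)\Phi']'+2Mp\,(p\Phi)'-L\Phi=0\;.
\label{Phi}
\ee
With $p=2i\w y$ this is $\partial_y[y(y-1)\partial_y\Phi]+i\ep y\,\partial_y(y\Phi)-L\Phi=0$.
By~\eqref{g}, the function $g/r$ satisfies the same equation in the variable $y=r/2M$, but with $\ep\to-\ep$.
A factor $e^{-2i\w r_*}$ reverses this sign. Thus $y\Phi$ is a solution of~\eqref{g} at $r=2My$ multiplied by
\be
H_{\rm m}(y)=e^{i\ep(1-y)}\,[i\ep(y-1)]^{-i\ep}\;,
\ee
where ${\rm Im}\,y<0$ and the principal branch is used. To identify the solution let $p\to+\infty$. The integral
for $\Phi$ is then governed by $g$ near the horizon, and Watson's lemma gives
$\Phi\sim T^*\Gamma(1+i\ep)e^{i\ep-2Mp}(2Mp)^{-1-i\ep}$. Therefore
\be
\Phi=T^*\,\Gamma(i\ep)\,\frac{H(y)}{y}\;,\qquad H(y)\equiv H_{\rm m}(y)\,J_\ell(y)\;,
\label{dual}
\ee
where $J_\ell(y)$ is the solution of the differential equation~\eqref{g} at $r=2My$ which tends to $1$ as $y\to-i\infty$.
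It is unique because the other solution grows exponentially in that direction.

The limit $J_\ell\to1$ holds throughout the closed lower half plane (Ref.~\cite{olver}, Ch.~7). Hence
$e^{-i\w r_*}J_\ell$ is the ordinary radial function which is purely ingoing at infinity, a confluent Heun function.
A convergent series for it is obtained by iterating
\be
J_\ell(y)=1+\frac{1}{i\ep}\int_y^\infty dx\,\Big[1-e^{i\ep(y_*-x_*)}\Big]\Big(\frac{L}{x^2}+\frac{1}{x^3}\Big)J_\ell(x)\;,
\label{volterra}
\ee
with $y_*=y+\log(y-1)$. The path runs vertically downward, or along the real axis away from the interval $[0,1]$.
The exponents of~\eqref{Phi} show that $H$ is bounded near $y=1$ and that $\Phi$ is at most logarithmic at $y=0$.
The coefficient of the logarithm follows from $\Phi'=-\int dr\,e^{-pr}g$ and the large $r$ form of $g$:
\be
p\,\Phi'(p)\to-R^*\qquad(p\to0)\;.
\label{log}
\ee
Substituting~\eqref{dual} into~\eqref{F2} we obtain
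\begin{subequations}\label{main}
\begin{align}
\alpha_{\w\w'}&=R^*\delta(\w-\w')+(-1)^\ell\,T^*\,\frac{2M\sqrt{\w\w'}}{\pi(\w-\w')}\,\Gamma(i\ep)\,G_\ell(\w'/\w)\;,\\
\beta_{\w\w'}&=(-1)^\ell\,T^*\,\frac{2M\sqrt{\w\w'}}{\pi(\w+\w')}\,\Gamma(i\ep)\,G_\ell(-\w'/\w)\;,
\end{align}
\end{subequations}
with $\w'\to\w'-i0$ in the second term of $\alpha_{\w\w'}$, and
\be
G_\ell(z)=\int_0^1dt\,P_\ell(2t-1)\,t\,\partial_tH(tz)=H(z)-\int_0^1dt\,H(tz)\,\frac{d}{dt}\big[tP_\ell(2t-1)\big]\;.
\label{G}
\ee
These hold for all $\ell$, $\w$, and $\w'$. The last integral has a bounded integrand, and for given
$\ell$ and $\w$ a single function $J_\ell$ supplies every value of $\w'$.

We now turn to the mirror of Ref.~\cite{age}. It moves along $u=f(v)=v-\kappa^{-1}\log[\kappa(v_H-v)]$, with
$v_H=-4M$ for our choice of shell. In the present notation its coefficients are
\be
\alpha^{\rm m}_{\w\w'}=-\frac{2M\sqrt{\w\w'}}{\pi(\w-\w')}\Gamma(i\ep)H_{\rm m}(\w'/\w)\;,\qquad
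\beta^{\rm m}_{\w\w'}=-\frac{2M\sqrt{\w\w'}}{\pi(\w+\w')}\Gamma(i\ep)H_{\rm m}(-\w'/\w)\;.
\ee
Comparison with~\eqref{main} gives the exact form of the correspondence in (3+1)D. One multiplies $H_{\rm m}$ by
$(-1)^{\ell+1}T^*J_\ell$, applies the Legendre transform~\eqref{G}, and adds the reflected wave $R^*\delta(\w-\w')$.
No change of trajectory can replace these operations. For any perfect mirror the ``out'' mode has modulus $0$ or $1$ on
$\scri^-$, whereas here its modulus is $|R|$ for $v>0$, and the Bogolubov coefficients determine these data.

For $\ell=0$ the integrand in~\eqref{F2} is a total derivative by~\eqref{Phi}. Using~\eqref{log} at $t=0$ we find
\begin{subequations}\label{swave}
\begin{align}
\alpha_{\w\w'}&=-T^*\,\mathcal{J}(\w'/\w)\,\alpha^{\rm m}_{\w\w'}+\sqrt{\frac{\w}{\w'}}\,\frac{iR^*}{2\pi(\w'-\w+i0)}\;,\\
\beta_{\w\w'}&=-T^*\,\mathcal{J}(-\w'/\w)\,\beta^{\rm m}_{\w\w'}+\sqrt{\frac{\w}{\w'}}\,\frac{iR^*}{2\pi(\w'+\w)}\;,
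\end{align}
\end{subequations}
with $\mathcal{J}(z)=J_0(z)+(i/\ep)(z-1)\,\partial_z[J_0(z)/z]$. This case can be checked without the scalar product.
Inside the shell the $\ell=0$ mode propagates freely, so on $\scri^-$ it equals $R^*e^{-i\w v}$ for $v>0$, $R^*$ for
$v_H<v<0$, and $R^*-g(-v/2)$ for $v<v_H$. The Fourier transform of this function is
$2\Phi'(2ik)+i\w R^*/[k(k-\w+i0)]$, which gives~\eqref{swave} again.

The exact coefficients can be used to count the particles. At large $|y|$ one has
$J_\ell=1+L/(i\ep y)+O(y^{-2})$. Since $H_{\rm m}$ oscillates, $H$ has a bounded primitive on the negative real axis, and
an integration by parts in~\eqref{G} gives $G_\ell=H_{\rm m}+O(1/z)$. It follows that as $\Lambda\to\infty$
\be
\int_0^{\Lambda\w}d\w'\,|\beta_{\w\w'}|^2=\frac{|T|^2}{2\pi(e^{2\pi\w/\kappa}-1)}\,\frac{\log\Lambda}{\kappa}+n_\ell(\w)+o(1)\;.
\label{ndef}
\ee
The first term is Hawking's rate multiplied by the retarded time at which the redshift reaches $\Lambda$. The
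finite remainder $n_\ell$ is the correction due to the formation of the black hole. For the mirror the remainder is
$-[2\pi\kappa(e^{2\pi\w/\kappa}-1)]^{-1}$, which stays exponentially small at high frequency if it is weighted
by $|T|^2$ and summed over $\ell$ and $m$. We shall show that for the black hole
\be
n(\w)\equiv\sum_{\ell=0}^\infty(2\ell+1)\,n_\ell(\w)=\frac{1+o(1)}{35\cdot3^{10}\,\pi^2M^4\,\w^5}\qquad(M\w\to\infty)\;.
\label{tail}
\ee
Rescaling the cutoff $\Lambda$ by a constant or a power of $M\w$ does not affect this result.

Two standard WKB properties of the barrier~\cite{olver,fhm} are needed. Let $L_c=27M^2\w^2$ and fix any $\delta,N>0$.
Then as $\ep\to\infty$, uniformly in the ranges shown,
\be
R=O(\ep^{-N})\quad{\rm for}\ L\le(1-\delta)L_c\;,\qquad T=O(L^{-N})\quad{\rm for}\ L\ge(1+\delta)L_c\;.
\label{wkb}
\ee
In the first range there is no turning point and the WKB series holds to all orders for all $r_*$. In the second the wave
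must tunnel through a fixed interval about $r=3M$ in which the potential exceeds $\w^2$ by a fixed multiple of $L/M^2$.
Below we take $\ep\ge2$, and $\C$ stands for any positive quantity bounded by a fixed polynomial in $\ep$ and $L$.

Put $y=-s$ with $s>0$, and write $\Phi=e^{i\theta}U(s)$ with $\theta=\frac12\ep[s-\log(1+s)]$.
Equation~\eqref{Phi} takes the real form
\be
(aU')'=(L-q)U\;,\qquad a=s(1+s)\;,\qquad q=\frac{\ep^2s^3}{4(1+s)}\;.
\label{U}
\ee
By~\eqref{log}, $aU'\to-R^*$ as $s\to0$. By~\eqref{dual}, $U=Ae^{i\theta}J_\ell(-s)/s$, where the constant $A$ has
\be
|A|^2=\frac{2\pi|T|^2}{\ep\,(e^{2\pi\ep}-1)}\;.
\ee
Let $B[X]$ denote the transform~\eqref{G} with $H$ replaced by a function $X(s)$. Then, with $\sigma=\w'/\w$,
\be
|\beta_{\w\w'}|^2\,d\w'=\frac{4M^2\w}{\pi^2}\,\big|B[se^{i\theta}U](\sigma)\big|^2\rho\,d\sigma\;,\qquad
\rho=\frac{\sigma}{(1+\sigma)^2}\;.
\label{beta2}
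\ee

We first separate the part of $U$ which carries the Boltzmann factor. The function $q$ is increasing, so there is one
turning point $s_t$ at which $q=L$, and $s_t\le s_1\equiv L+1$. For $s\ge s_1$, iteration of~\eqref{volterra} along
the real axis shows that $|J_\ell-1|$ and $|J_\ell'|$ are at most $3s_1/s$. For $s\ge s_t$ the quantity
$|aU'|^2+a(q-L)|U|^2$ is increasing, since its derivative is $[a(q-L)]'|U|^2$. Hence $|aU'|\le\C|A|$ for $s_t\le s\le s_1$.
Integrating from $s_1$ gives $|sU|\le\C|A|$ on this interval.

For $s<s_t$ let $U_1$ be the real solution of~\eqref{U} with $U_1(s_t)=0$ for which $D\equiv-aU_1'$ tends to $1$ as $s\to0$.
Because $L>q$, both $U_1$ and $D$ are positive and decreasing, so that
\be
0\le D\le1\;,\qquad0\le U_1\le\log(1+1/s)\;.
\label{U1}
\ee
Set $U_1=0$ for $s\ge s_t$, which for $\ell=0$ means everywhere, and write $U=R^*U_1+Z$. For $s<s_t$ the function $Z$ is a multiple of the solution which is regular
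at $s=0$. That solution is increasing, so $|Z|\le|U(s_t)|$. Together these bounds give
$|se^{i\theta}Z-Ae^{2i\theta}|\le\C|A|/(1+s)$ for all $s>0$. The integral of $se^{i\theta}Z$ from $0$ to $s$ is then at most
$\C|A|\log(1+s)$ in modulus. The first two derivatives of $P_\ell$ are bounded by $\C$, so an integration by parts in~\eqref{G} yields
\be
B[se^{i\theta}Z](\sigma)=Ae^{2i\theta(\sigma)}+O\Big(\C|A|\,\frac{\log(1+\sigma)}{\sigma}\Big)\;.
\label{BZ}
\ee

The other part of $U$ contributes $R^*b(\sigma)$ to $B$, where
\be
b(\sigma)=\int_0^1dt\,P_\ell(2t-1)\,w(\sigma t)\;,\qquad
w(s)=se^{i\theta}\Big[(1+is\theta')U_1-\frac{D}{1+s}\Big]\;.
\ee
The Mellin transform $\tilde w(\nu)=\int_0^\infty ds\,s^{-\nu-1}w(s)$ turns this into $\tilde b=m_\ell\tilde w$, with
\be
m_\ell(\nu)=\int_0^1dt\,P_\ell(2t-1)\,t^\nu=\frac{\nu(\nu-1)\cdots(\nu-\ell+1)}{(\nu+1)(\nu+2)\cdots(\nu+\ell+1)}\;.
\ee
On the line ${\rm Re}\,\nu=-\frac12$ one has $|m_\ell|=1/|\nu+\ell+1|\le1/(\ell+\frac12)$. Parseval's theorem and~\eqref{U1} then
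give $\int_0^\infty|b|^2d\sigma\le\C$. We substitute this and~\eqref{BZ} into~\eqref{beta2}, and bound the cross term with the
Schwarz inequality. The logarithm in~\eqref{ndef} comes from the first term of~\eqref{BZ}, and what remains is
\be
n_\ell=\frac{4M^2\w}{\pi^2}\Big[\,|R|^2\int_0^\infty d\sigma\,\rho\,|b|^2+O\big(\C|T|e^{-\pi\ep}\big)\Big]\;.
\label{nl}
\ee
By~\eqref{wkb} the sum of the error terms over $\ell$ and $m$ is exponentially small. Since $\ep^2=\frac{16}{27}L_c$, the
modes with $L<\ep^2$ contribute less than any inverse power of $\ep$.

It remains to find $b$ as $L\to\infty$, uniformly for $\ep^2\le L$. Let $\xi=Ls$. For $s\le1$ we now have $q\le L/2$, and
$\int_0^s(L-q)U_1\,ds=1-D\le1$ implies $U_1\le2/\xi$. In the variable $\eta=\log[s/(1+s)]$, Eq.~\eqref{U} reads
$\partial_\eta^2U_1=a(L-q)U_1$. Between $s/2$ and $s$ the coefficient is at least $\xi/4$, and $\eta$ changes by at least
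$\eta_0=\log\frac32$. Comparison with the equation with constant coefficient gives
\be
U_1(s)\cosh\frac{\eta_0\sqrt\xi}{2}+\frac{2D(s)}{\sqrt\xi}\sinh\frac{\eta_0\sqrt\xi}{2}\le U_1(s/2)\le\frac{4}{\xi}\;.
\ee
Thus $U_1+D\le c_1\xi^{-1}e^{-c_2\sqrt\xi}$ for $s\le1$, with $c_1$ and $c_2$ positive numbers. For $1<s<s_t$ both functions are
smaller than at $s=1$, so they are exponentially small in $\sqrt L$.

At fixed $\xi$ the quantities $s$, $\theta$, $s\theta'$, and $q/L$ tend to zero, and~\eqref{U} tends to
$\partial_\xi(\xi\partial_\xi U)=U$. By the bound just found, every sequence of the functions $U_1$ has a subsequence which converges, with its derivative, to a
decaying solution. This is a multiple of the modified Bessel function $K_0(2\sqrt\xi)$. The regular solution $V$ with $V(0)=1$ tends to $I_0(2\sqrt\xi)$,
and the Wronskian $a(U_1V'-U_1'V)=1$ fixes the multiple to be $2$. The same bound allows the use of dominated convergence, so
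\be
L\,w(\xi/L)\to\xi\,\partial_\xi\big[2\xi K_0(2\sqrt\xi)\big]
\ee
in the mean square. The Mellin transform of the left side is $L^{1-\nu}\tilde w$, and that of the right side is $\nu\,\Gamma(1-\nu)^2$.
On ${\rm Re}\,\nu=-\frac12$ the factor $(-1)^\ell L^{\nu+1}m_\ell$ has modulus at most one and tends to $\Gamma(1+\nu)/\Gamma(-\nu)$. Therefore
$(-1)^{\ell+1}L^2\tilde b\to\nu^2\Gamma(1+\nu)\Gamma(1-\nu)=\nu^2\tilde\rho$, or
\be
(-1)^{\ell+1}L^2\,b\to(\sigma\partial_\sigma)^2\rho=\rho\,(1-6\rho)\;,
\ee
again in the mean square. It follows that
\be
L^4\int_0^\infty d\sigma\,\rho\,|b|^2\to\int_0^\infty d\sigma\,\rho^3(1-6\rho)^2=\frac1{20}-\frac{12}{105}+\frac{36}{504}=\frac{1}{140}\;.
\ee
Finally we sum~\eqref{nl}. By~\eqref{wkb}, $|R|^2$ can be replaced by $\Theta(L-L_c)$ outside the band $|L/L_c-1|<\delta$. The band
contributes a fraction $O(\delta)$ of the sum, and $\delta$ is arbitrary. Thus
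\be
n(\w)\sim\frac{M^2\w}{35\pi^2}\sum_{L>L_c}\frac{2\ell+1}{L^4}\sim\frac{M^2\w}{105\,\pi^2L_c^3}\;,
\ee
which is~\eqref{tail}. The tail is weighted by $|R|^2$ rather than $|T|^2$. It consists of quanta whose impact parameter
exceeds $\sqrt{27}\,M$, so that they miss the black hole.

The calculation of the coefficients extends to a shell with charge $|Q|<M$, for a neutral field. Then
$\mu=2M/r-Q^2/r^2$, the horizons are at $r_\pm=M\pm\sqrt{M^2-Q^2}$, and the radial integrals start at $r_+$.
The derivations of~\eqref{green} and~\eqref{F1} are unchanged. Acting on $re^{-pr}$, the bracket in~\eqref{F1} gains the term $-Q^2p^2e^{-pr}/r$. Hence
Eqs.~\eqref{F2} and~\eqref{Phi} both hold after the replacement
\be
2Mp\,(p\Phi)'\to2Mp\,(p\Phi)'+Q^2p^2\Phi\;.
\ee
The equation for $\Phi$ is again of confluent Heun type, with solutions that behave as $e^{-pr_\pm}$ times a power of $p$.
The required one is the more rapidly decaying, normalized by
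$\Phi\sim(T^*/r_+)\int_{r_+}^\infty dr\,e^{2i\w r_*-pr}$ as $p\to+\infty$. At $p=2ik$ this integral is half of the function
$F$ for the corresponding mirror~\cite{goodong}.

The method also applies to photons. For an uncharged shell each polarization obeys~\eqref{wave} with $\ell\ge1$ and without the term $\mu'/r$,
which then drops out of~\eqref{g}, \eqref{green}, and~\eqref{F1}. Since $\int_0^1P_\ell(2t-1)\,dt=0$, an integration by parts in~\eqref{h} gives
\be
\frac{h'}{r}=(-1)^{\ell+1}(2ik)^2\int_0^1dt\,S_\ell(t)\,e^{-2ikrt}\;,\qquad
S_\ell(t)=\int_0^td\tau\,\tau\,\partial_\tau P_\ell(2\tau-1)\;.
\ee
Define $H$ by $p\int_{2M}^\infty dr\,e^{-pr}g=T^*\Gamma(1+i\ep)H(y)$. Putting $\chi=r^2e^{-pr}$ in~\eqref{green} gives
\be
y(y-1)H''+y(2+i\ep y)H'+(2i\ep y-L)H=0\;,
\ee
and Watson's lemma selects the unique solution with $H/H_{\rm m}\to1$ as $y\to-i\infty$. Substitution into~\eqref{F1}
shows that Eqs.~\eqref{main} hold with the electromagnetic values of $R$ and $T$ and with
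\be
G_\ell(z)=-i\ep z\int_0^1dt\,S_\ell(t)\,H(tz)\;.
\ee

In summary, the Bogolubov coefficients for a collapsing null shell in (3+1)D can be found without neglecting
scattering. They follow from those of the mirror of Ref.~\cite{age} by the transform~\eqref{G}, which for the scalar
$\ell=0$ modes reduces to the closed expressions~\eqref{swave}. Attaching a graybody factor to the mirror gives the correct
late time rate, but it misses the $\w^{-5}$ tail~\eqref{tail}. These results are for a shell of zero thickness and neglect backreaction.
We expect a finite thickness to cut off the tail at wavelengths shorter than that thickness, but have not computed this effect.

\section*{Acknowledgments}

The model, the mirror trajectory, and the choice of Cauchy surface are taken from Refs.~\cite{age,gae,mp}.
The use of a Laplace transform on the radial equation follows Refs.~\cite{leaver,whiting}.

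\begin{thebibliography}{99}

\bibitem{df} S.~A.~Fulling and P.~C.~W.~Davies, Proc.\ Roy.\ Soc.\ Lond.\ A {\bf 348}, 393 (1976);
P.~C.~W.~Davies and S.~A.~Fulling, Proc.\ Roy.\ Soc.\ Lond.\ A {\bf 356}, 237 (1977).

\bibitem{hawking} S.~W.~Hawking, Commun.\ Math.\ Phys.\ {\bf 43}, 199 (1975).

\bibitem{age} P.~R.~Anderson, M.~R.~R.~Good, and C.~R.~Evans, arXiv:1507.03489.

\bibitem{gae} M.~R.~R.~Good, P.~R.~Anderson, and C.~R.~Evans, Phys.\ Rev.\ D {\bf 94}, 065010 (2016) [arXiv:1605.06635].

\bibitem{goodong} M.~R.~R.~Good and Y.~C.~Ong, Eur.\ Phys.\ J.\ C {\bf 80}, 1169 (2020).

\bibitem{mp} S.~Massar and R.~Parentani, Phys.\ Rev.\ D {\bf 54}, 7444 (1996).

\bibitem{acfg} P.~R.~Anderson, R.~D.~Clark, A.~Fabbri, and M.~R.~R.~Good, Phys.\ Rev.\ D {\bf 100}, 061703 (2019) [arXiv:1906.01735].

\bibitem{ascf} P.~R.~Anderson, S.~Gholizadeh Siahmazgi, R.~D.~Clark, and A.~Fabbri, Phys.\ Rev.\ D {\bf 102}, 125035 (2020).

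\bibitem{saf} S.~Gholizadeh Siahmazgi, P.~R.~Anderson, and A.~Fabbri, Phys.\ Rev.\ D {\bf 112}, 045013 (2025) [arXiv:2502.12910].

\bibitem{szaf} S.~Gholizadeh Siahmazgi, A.~Zengino\u{g}lu, P.~R.~Anderson, and A.~Fabbri, arXiv:2611.15746.

\bibitem{oz} A.~Ori and N.~Zilberman, arXiv:2503.00622.

\bibitem{aos} R.~Aoude, D.~O'Connell, and M.~Sergola, arXiv:2412.05267.

\bibitem{lmms} O.~Lear, D.~McLoughlin, S.~Mizera, and J.~Staunton, arXiv:2610.10678.

\bibitem{leaver} E.~W.~Leaver, J.\ Math.\ Phys.\ {\bf 27}, 1238 (1986).

\bibitem{whiting} B.~F.~Whiting, J.\ Math.\ Phys.\ {\bf 30}, 1301 (1989).

\bibitem{olver} F.~W.~J.~Olver, {\it Asymptotics and Special Functions} (Academic Press, New York, 1974).

\bibitem{fhm} J.~A.~H.~Futterman, F.~A.~Handler, and R.~A.~Matzner, {\it Scattering from Black Holes}
(Cambridge University Press, Cambridge, 1988).

\end{thebibliography}
\end{document}
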